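\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ATSP}{\mathrm{ATSP}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\E}{\mathbb{E}}

\title{Asymmetric TSP with Sublinear Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sublinear estimators for the value of TSP in general metrics, from Czumaj and Sohler [STOC'04] to Azarmehr and Behnezhad [2026], start from the weight of a minimum spanning tree. Spanning trees give no useful bound when distances are asymmetric. For that case, nothing appears to have been known beyond the trivial trade-off of a factor $h$ for $O(n^2/h)$ queries.

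\smallskip
We give sublinear-query estimators for the asymmetric TSP in arbitrary directed metrics on $n$ points. A constant-factor approximation takes $n^2/2^{\Omega((\log n)^{1/3})}$ queries, and an $O(\log n)$-approximation takes $O(n^{2-\epsilon})$ queries for a fixed $\epsilon>0$. With $o(n^2)$ queries, the ratio approaches the integrality gap of the Held--Karp relaxation, which is less than $15$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}

We consider the \emph{asymmetric traveling salesperson problem} (ATSP) when the input can be inspected only through queries. The input is a directed metric $(V,d)$ on $n$ points, so $d$ obeys the triangle inequality but need not be symmetric. A query reveals one of the $\Theta(n^2)$ distances. The task is to estimate $\ATSP$, the length of a shortest tour, from $o(n^2)$ queries.

For symmetric distances, Czumaj and Sohler~\cite{CS04} gave a $(2+\epsilon)$-approximation with $\Ot(n)$ queries. Azarmehr and Behnezhad~\cite{AB26} recently obtained a $(2-\delta)$-approximation with $O(n^{2-\epsilon})$ queries. Both results rest on the fact that a minimum spanning tree determines the tour length up to a factor of two.

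Connectivity does not play this role in directed metrics. Given a partial order on $V$, let $d(u,v)=0$ if $u\preceq v$, and let $d(u,v)=1$ otherwise. By Dilworth's theorem, $\ATSP$ is the width of the order. If there is a least and a greatest element, then $V$ has a strongly connected spanning subgraph of length $1$, while $\ATSP$ can be anywhere between $1$ and $n-2$.

The only general estimator we know of is the trivial one. Split $V$ into $h$ groups that share one vertex, query all pairs inside each group, and add up the $h$ optimal tour lengths. This is an $h$-approximation with $O(n^2/h)$ queries, so every saving in queries is paid for in the ratio.

\paragraph{Our result.} We show that the ratio need not grow with the saving, and that even a polynomial saving costs only a logarithmic ratio. Let $\gamma$ be any fixed upper bound on the integrality gap of the Held--Karp relaxation of ATSP. One can take $\gamma<15$ by a result of Vygen~\cite{Vyg26}.

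\begin{tcolorbox}[colback=gray!10,colframe=black,boxrule=1pt,arc=2pt]
\begin{theorem}[Main result]\label{thm:main}
For each of the following pairs $(\alpha,q)$, there is a randomized algorithm that makes at most $q$ distance queries to an arbitrary $n$-point directed metric and outputs a number $\widehat{\ATSP}$ such that
\[
\Pr\bigl[\ATSP\le\widehat{\ATSP}\le\alpha\cdot\ATSP\bigr]\ge 2/3.
\]
\begin{enumerate}
\item $\alpha=O(1)$ and $q=n^2/2^{\Omega((\log n)^{1/3})}$.
\item $\alpha=O(\log n)$ and $q=\Ot(n^{2-1/130})$.
\item $\alpha=\gamma+o(1)$ and $q=o(n^2)$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

The theorem assumes nothing about the aspect ratio or the amount of asymmetry, and distances may be zero. Part~3 uses the integrality gap only on subsets of the given metric. It therefore gives a ratio of $3/2+o(1)$ for symmetric metrics~\cite{Wol80}. It also estimates the width of a partial order within a factor of $1+o(1)$ from $o(n^2)$ comparisons.

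The theorem has two limitations. First, it bounds queries only, and the algorithms as described solve hard subproblems by exhaustive search. Second, we do not obtain a constant ratio and $O(n^{2-\epsilon})$ queries simultaneously. Section~\ref{sec:local} contains the one step that prevents this.

\paragraph{Prior work.} Before~\cite{AB26}, ratios below two with sublinear queries were known for several classes of symmetric metrics, including graphic metrics and $(1,2)$-metrics~\cite{CKK20,CKT23,BRRS24,AN26}. The closest directed results we know of concern partial orders. An order of width $w$ can be learned with $O(n(w+\log n))$ comparisons, and this is optimal~\cite{FT88,DKMRV11}. That bound becomes quadratic when $w$ is linear in $n$.

With full access to the input, an $O(\log n)$-approximation for ATSP goes back to Frieze, Galbiati, and Maffioli~\cite{FGM82}. Svensson, Tarnawski, and V\'egh~\cite{STV20} proved that the integrality gap is constant, and the constant has since been improved~\cite{TV22,Vyg26}; see also~\cite{HY26}. We use the integrality gap as a black box.

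\paragraph{Lower bounds.} The symmetric lower bounds apply here too. For some fixed $\delta>0$, a $(1+\delta)$-approximation needs $\Omega(n^2)$ queries~\cite{CKK20}. Finding a constant-approximate spanning tree, and hence a constant-approximate tour, also needs $\Omega(n^2)$ queries~\cite{Ind99}. This is why we estimate only the value.

\section{Technical Overview}

As in~\cite{AB26}, we work with a cut relaxation, query all distances at a small set of terminals, and estimate the rest of the cost by sampling local solutions. The decomposition in~\cite{AB26} relies on the metric being close to a tree. We replace it with a decomposition based on \emph{potentials}, which change the lengths of arcs without changing the length of any tour. Below, $h$ denotes the factor we want to save in queries, and distances are scaled so that $n\le\ATSP\le hn$.

\subsection{Reducing to a Few Dense Regions}

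The trivial estimator also produces a tour. Along any tour, the distance from a fixed vertex minus the distance traveled is monotone. As in the sorting of partial orders~\cite{FT88,DKMRV11}, binary search therefore recovers every distance, here up to an additive error of $h^2$.

This error is too large to pay on every arc of a tour. However, it is small enough to approximate a potential with a useful property: after reweighting, a vertex with many short outgoing arcs has many vertices within a short \emph{round trip}. We call such vertices heavy. For the other vertices, we query all the short arcs. The heavy vertices form $O(h)$ regions whose diameters are polynomial in $h$.

\subsection{Covering the Heavy Vertices}

We sample $\sqrt n$ terminals and cover the heavy vertices by paths that start and end at terminals. We cannot contract the terminals to one point, since the paths must also be balanced. Instead, we put a price on each terminal. A cover that is cheap under all prices extends to a cheap solution of the relaxation.

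Fixed prices give each vertex $v$ an interval $[f_0(v),f_1(v)]$. An arc $(u,v)$ is better than a detour through the terminals only if $f_0(u)+d(u,v)<f_1(v)$. At a constant loss, we can replace every interval by a fixed quarter of itself, and we can handle a constant number of vertex classes separately. The resulting graphs compose: an arc for one quarter, followed by an arc for the next, yields an arc for their union.

We use this composition twice. First, few vertices have both a large in-degree in the lower half and a large out-degree in the upper half, since otherwise one of them would have become a terminal. Second, if a vertex has a sampled in-neighbor, then its own useful out-neighbors appear among those of the sample. We can afford to query these arcs. The vertices that remain induce a graph of degree $\mathrm{poly}(h\log n)$, on which we run a local algorithm.

\subsection{Searching for the Prices}

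Online gradient ascent finds suitable prices. Since the regions have small diameter, it needs only $\mathrm{poly}(h)$ rounds, regardless of the number of terminals. The cover chosen in a round is never written down. There are only about $\sqrt n$ prices, so a small sample estimates its cost under all prices at once.

Part~3 of Theorem~\ref{thm:main} cannot afford constant losses. There we separate the dense regions from the rest at a negligible cost, and then run an auction inside each one using the matching oracles of~\cite{BKS23}.

\section{Preliminaries}

\paragraph{Problem Definition.} A \emph{directed metric} is a function $d:V\times V\to\mathbb R_{\ge0}$ with $d(v,v)=0$ and $d(u,w)\le d(u,v)+d(v,w)$. For $U\subseteq V$, let $\ATSP(U)$ be the length of a shortest closed walk visiting $U$, and write $\ATSP=\ATSP(V)$. By shortcutting, the walk can be taken to be a Hamiltonian cycle on $U$. The function $\ATSP(\cdot)$ is monotone, and it is subadditive on sets that intersect. The \emph{round-trip distance} $r(u,v)=d(u,v)+d(v,u)$ is symmetric and obeys the triangle inequality.

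\paragraph{Query Model.} A \emph{row query} at $v$ asks for all distances from and to $v$, and costs $O(n)$ queries. We assume that $n$ is large, and $\Ot(\cdot)$ hides powers of $\log n$. Ties are broken by fixed rules. An algorithm that exceeds its query budget stops and fails.

\paragraph{The Relaxation.} The Held--Karp value of $U\subseteq V$ is
\[
K(U)=\min\Bigl\{\sum_{u,v\in U}d(u,v)z_{uv}\ \Bigm|\ z\ge0\text{ is a circulation on }U,\quad z(\delta^+(S))\ge1\ \ (\emptyset\ne S\subsetneq U)\Bigr\},
\]
where $\delta^+(S)$ is the set of arcs leaving $S$. By the choice of $\gamma$,
\begin{equation}\label{eq:gap}
K(U)\le\ATSP(U)\le\gamma K(U).
\end{equation}
This holds with $\gamma=22$ by~\cite{TV22}, and with $\gamma=12+2\sqrt2$ by~\cite[Theorem~1]{Vyg26}.

\paragraph{Potentials.} A function $f:V\to\mathbb R$ is a \emph{potential} if the \emph{reduced lengths}
\[
d_f(u,v)=f(u)+d(u,v)-f(v)
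\]
are all nonnegative. Reduced lengths obey the triangle inequality, and a closed walk has the same length under $d_f$ as under $d$. For every $s$, both $d(s,\cdot)$ and $-d(\cdot,s)$ are potentials. Potentials are closed under adding constants, minima, maxima, and convex combinations.

\paragraph{Online Learning.} We use two standard deterministic regret bounds. In round $t$, a learner picks a point $z_t$ and then sees a vector $e_t$, which may depend on $z_t$. Its \emph{average regret} after $T$ rounds is $\max_z\frac1T\sum_t\langle e_t,z-z_t\rangle$, where $z$ ranges over the allowed points.

\begin{lemma}[\cite{FS97}]\label{lem:hedge}
If the points are probability vectors on at most $D$ items and all entries of $e_t$ lie in $[0,1]$, then Hedge has average regret $O(\sqrt{\log D/T})$.
\end{lemma}

\begin{lemma}[\cite{Zin03}]\label{lem:ogd}
If the points form a compact convex set of Euclidean diameter at most $\Delta$ and $\|e_t\|_2\le G$, then projected gradient ascent has average regret $O(\Delta G/\sqrt T)$.
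\end{lemma}

\section{Light and Heavy Vertices}\label{sec:light}

Throughout the paper, $h$ is an integer with $4\le h\le n^{1/130}$.

\subsection{A Coarse Distance Matrix}

Fix a root $o\in V$. Split the other vertices into $h$ groups of nearly equal size, add $o$ to each group, and query all pairs inside each group. This takes $O(n^2/h)$ queries. Concatenating the optimal tours of the groups gives a closed walk $v_0,\dots,v_m$ through $V$, with $m\le n+h$. Its arc lengths are known, and its total length lies between $\ATSP$ and $h\cdot\ATSP$. If this length is zero, we output zero. Otherwise we rescale $d$ so that the length is $hn$. From now on,
\begin{equation}\label{eq:scale}
n\le\ATSP\le hn.
\end{equation}

\begin{lemma}\label{lem:coarse}
With $O(n^2\log h/h)$ queries, we can compute a matrix $\td$ with $d\le\td\le d+h^2$.
\end{lemma}
\begin{proof}
Let $\ell_i$ be the length of the walk from $v_0$ to $v_i$. Fix $u$, and put $\phi(i)=d(u,v_i)-\ell_i$. The triangle inequality shows that $\phi$ is non-increasing, and $\phi(0)-\phi(m)=hn$. Hence $\lceil\phi(i)/h^2\rceil$ is non-increasing and changes at most $n/h+1$ times. Evaluate it at every $h$-th index and at $m$. Then locate each change by binary search within its block. This takes $O((n/h)\log h)$ queries. Set $\td(u,v_i)=\ell_i+h^2\lceil\phi(i)/h^2\rceil$.
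\end{proof}

\subsection{Candidate Arcs}

Define
\begin{equation}\label{eq:sigma}
\sigma(u,v)=\frac1n\sum_{s\in V}\Bigl(\bigl[d(s,u)+d(u,v)-d(s,v)\bigr]+\bigl[d(u,v)+d(v,s)-d(u,s)\bigr]\Bigr).
\end{equation}
The two brackets are the reduced lengths of $(u,v)$ under $d(s,\cdot)$ and $-d(\cdot,s)$. They are therefore nonnegative, and the sum of $\sigma$ along any closed walk is twice its length.

Let $\widetilde\sigma$ be the same expression with $\td$ in place of $d$. Then $|\widetilde\sigma-\sigma|\le4h^2\le h^3$. The \emph{candidates} of $u$ are $X(u)=\{v:\widetilde\sigma(u,v)\le2h^3\}$, so
\begin{equation}\label{eq:candidates}
\sigma(u,v)\le h^3\ \Longrightarrow\ v\in X(u)\ \Longrightarrow\ \sigma(u,v)\le3h^3.
\end{equation}
Call $u$ \emph{light} if $|X(u)|\le n/h$, and \emph{heavy} otherwise. Let $W$ be the set of heavy vertices. We query $d(u,v)$ for every light $u$ and every $v\in X(u)$, using at most $n^2/h$ queries.

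\begin{lemma}\label{lem:light}
Let $U\subseteq V$, and suppose the rows of all heavy vertices of $U$ have been queried. Without further queries, we can compute a number between $\ATSP(U)$ and $(1+2/h)\ATSP(U)$.
\end{lemma}
\begin{proof}
Give each queried arc its true length and each other arc its length under $\td$. Return the length of a shortest Hamiltonian cycle on $U$. This is at least $\ATSP(U)$. By~\eqref{eq:candidates}, every unqueried arc inside $U$ has $\sigma>h^3$. An optimal tour of $U$ thus contains at most $2\ATSP(U)/h^3$ such arcs, and each is overestimated by at most $h^2$.
\end{proof}

The next lemma shows that the heavy vertices lie in dense round-trip balls. Put
\[
B=6h^4\qquad\text{and}\qquad\Ball(u)=\{s\in V:r(u,s)\le B\}.
\]

\begin{lemma}\label{lem:heavy}
Every heavy vertex $u$ satisfies $|\Ball(u)|\ge n/(2h)$.
\end{lemma}
\begin{proof}
Write $X=X(u)$. For $v,s\in X$, take the first bracket of $\sigma(u,v)$ at $s$ and the second bracket of $\sigma(u,s)$ at $v$. Their sum is
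\[
\bigl[d(s,u)+d(u,v)-d(s,v)\bigr]+\bigl[d(u,s)+d(s,v)-d(u,v)\bigr]=r(u,s).
\]
Summing over all ordered pairs $(v,s)\in X^2$ uses each bracket at most once. Hence
\[
|X|\sum_{s\in X}r(u,s)\le n\sum_{v\in X}\sigma(u,v)\le3h^3n|X|.
\]
At most $3h^3n/B=n/(2h)$ vertices of $X$ therefore lie outside $\Ball(u)$, while $|X|>n/h$.
\end{proof}

\section{Terminal Prices and Ears}\label{sec:ears}

This section and the next three prove parts~1 and~2 of Theorem~\ref{thm:main}. By Lemma~\ref{lem:light}, we may assume that $W\ne\emptyset$.

\subsection{Terminals and Regions}

The \emph{terminal set} $R$ consists of $o$ and $\lceil\sqrt n\rceil$ independent uniform samples from $V$. We query their rows. With high probability, the following two properties hold, and we condition on them.
\begin{enumerate}
\item[(R1)] $R$ meets $\Ball(u)$ for every $u\in W$.
\item[(R2)] For all $a,b\in V$, only $O(\sqrt n\log n)$ vertices $v$ satisfy
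\[
d(a,v)+d(v,b)<\min_{s\in R}\bigl(d(a,s)+d(s,b)\bigr).
\]
\end{enumerate}
Property (R1) follows from Lemma~\ref{lem:heavy}. For (R2), sort $V$ by $d(a,v)+d(v,b)$, note that $R$ meets the first $O(\sqrt n\log n)$ vertices with high probability, and take a union bound over $a,b$.

Join $u,v\in W$ by an edge if $\td(u,v)+\td(v,u)\le(4h+2)B$. The connected components of this graph are the \emph{regions}. Put $\Lambda=19h^2B=O(h^6)$.

\begin{lemma}\label{lem:regions}
For each region $Y$, we can find $s_Y\in R$ such that all round-trip distances in $Y\cup\{s_Y\}$ are at most $\Lambda$. Moreover, an optimal tour of $W$ has at most $\ATSP/B$ arcs between different regions.
\end{lemma}
\begin{proof}
Non-adjacent vertices have $r(u,v)>(4h+2)B-2h^2\ge(4h+1)B$, so their balls are disjoint. Taking every second vertex of a shortest path gives pairwise non-adjacent vertices, and there are at most $2h$ of them by Lemma~\ref{lem:heavy}. Thus round-trip distances inside a region are at most $4h(4h+2)B\le18h^2B$. Let $s_Y$ be a terminal in the ball of any vertex of $Y$, which exists by (R1).

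Now let $u,v\in W$ lie in different regions. For $s\in\Ball(u)$, we have $d(v,s)\ge d(v,u)-d(s,u)$. The second bracket of~\eqref{eq:sigma} is therefore at least $r(u,v)-r(u,s)\ge4hB$. By Lemma~\ref{lem:heavy}, $\sigma(u,v)\ge2B$. The sum of $\sigma$ along the tour is at most $2\ATSP$, which proves the second statement.
\end{proof}

\subsection{Ears and Covers}

The set of \emph{prices} is the compact convex set
\[
\Pi=\{\pi\in\mathbb R^R:\ \pi_o=0,\quad\pi_t\le\pi_s+d(s,t)\text{ for all }s,t\in R\}.
\]
Each $\pi\in\Pi$ defines two potentials, both known from the terminal rows:
\[
f_0(v)=\max_{s\in R}\bigl(\pi_s-d(v,s)\bigr),\qquad f_1(v)=\min_{s\in R}\bigl(\pi_s+d(s,v)\bigr).
\]
Since $\pi_t\le\pi_s+d(s,v)+d(v,t)$, we have $f_0\le f_1$. Write $\rho=f_1-f_0$. Then $\rho(v)\le r(v,s)$ for all $s\in R$, so (R1) gives $\rho\le B$ on $W$.

An \emph{ear} is a nonempty sequence $P=(v_1,\dots,v_j)$ of distinct vertices from one region. Let $d(P)$ be its length as a path. Its \emph{cost} under $\pi$ is
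\[
c_\pi(P)=f_1(v_1)+d(P)-f_0(v_j).
\]
This is the cheapest way to buy a unit of flow at one terminal, send it along $P$, and sell it at another.

\begin{claim}\label{clm:ears}
The following hold for every ear $P$.
\begin{enumerate}
\item[(a)] Every nonempty subsequence of $P$ costs at most $c_\pi(P)$. In particular, $c_\pi(P)\ge\rho(v)\ge0$ for all $v\in P$.
\item[(b)] Cutting $P$ into two ears at an arc $(u,v)$ increases the cost by
\[
f_1(v)-f_0(u)-d(u,v)\le\min\{\rho(u),\rho(v)\}.
\]
\item[(c)] If $f$ is a potential with $f_0\le f\le f_1$, then $d_f(P)\le c_\pi(P)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), deleting an interior vertex does not increase the cost, by the triangle inequality. The same holds for the first and last vertices, because $f_1$ and $f_0$ are potentials. For (b), use $f_1(v)\le f_1(u)+d(u,v)$ and $f_0(v)\le f_0(u)+d(u,v)$. For (c), note that $d_f(P)=f(v_1)+d(P)-f(v_j)$.
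\end{proof}

\begin{lemma}\label{lem:reference}
For every $\pi\in\Pi$, every $U\subseteq W$ has a partition into ears of total cost at most $3\ATSP$.
\end{lemma}
\begin{proof}
Cut an optimal tour of $W$ at one arbitrary arc and at all arcs between different regions. By Lemma~\ref{lem:regions} and the inequality in Claim~\ref{clm:ears}(b), the resulting ears cost at most $\ATSP+B(\ATSP/B+1)$. This is at most $3\ATSP$, since $B\le n$. Now delete the vertices outside $U$ and apply Claim~\ref{clm:ears}(a).
\end{proof}

Given nonnegative weights $x_P$ on ears, the \emph{load} of $v$ is $\sum_{P\ni v}x_P$, and we write $c_\pi(x)=\sum_Px_Pc_\pi(P)$. A \emph{cover} of $U\subseteq W$ is a weighting of the ears inside $U$ in which every vertex of $U$ has load in $[1,4]$. The next lemma is a converse of Lemma~\ref{lem:reference}.

\begin{lemma}\label{lem:duality}
Every cover $x$ of $W$ satisfies
\[
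K(W\cup R)\le\ATSP(R)+\max_{\pi\in\Pi}c_\pi(x).
\]
\end{lemma}
\begin{proof}
An \emph{attachment} $\xi$ splits each weight $x_P$ into nonnegative parts $\xi_{P,s,t}$, indexed by $s,t\in R$. It sends $\xi_{P,s,t}$ units of flow from $s$, along $P$, to $t$. Let $\ell(\xi)$ be the total length of this flow, and let $b_s(\xi)$ be its net outflow at $s\in R$. By the definitions of $f_0$ and $f_1$,
\[
c_\pi(x)=\min_\xi\Bigl(\ell(\xi)+\sum_{s\in R}b_s(\xi)\pi_s\Bigr).
\]
The expression in parentheses is affine in each of $\xi$ and $\pi$, and both range over polytopes. By the minimax theorem, a single attachment $\xi$ satisfies
\[
\ell(\xi)+\max_{\pi\in\Pi}\sum_{s\in R}b_s(\xi)\pi_s=\max_{\pi\in\Pi}c_\pi(x).
\]
By minimum-cost flow duality, the maximum on the left is the length of a flow on $R$ with net inflow $b_s(\xi)$ at each $s$. Add this flow and an optimal tour of $R$ to the flow of $\xi$. The result is a circulation on $W\cup R$ of the claimed length.

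It remains to check the cuts. A set that separates two terminals is left by the tour of $R$. A circulation has equal flow in both directions across a cut, so in the remaining case we may assume that the set $S$ contains no terminal. Pick $v\in S$. The ears through $v$ carry at least one unit of flow, and this flow ends in $R$. Hence it leaves $S$.
\end{proof}

\section{Sparse Decomposition}\label{sec:sparse}

In this section and the next, we fix $\pi\in\Pi$ and write $c=c_\pi$. Our goal is a cheap cover of $W$.

\subsection{Narrowing the Intervals}

For $\lambda\in[0,1]$, let $f_\lambda=f_0+\lambda\rho$. This is a convex combination of $f_0$ and $f_1$, so it is a potential. For $\lambda<\mu$, let $G_{\lambda,\mu}$ be the directed graph on $W$, with loops allowed, that contains $(u,v)$ when
\[
f_\lambda(u)+d(u,v)<f_\mu(v).
\]
A row query at $v$ reveals its neighbors in all of these graphs. The triangle inequality gives
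\begin{equation}\label{eq:compose}
(u,v)\in G_{\lambda,\mu}\text{ and }(v,w)\in G_{\mu,\nu}\quad\Longrightarrow\quad(u,w)\in G_{\lambda,\nu}.
\end{equation}
For $\lambda\le3/4$, an ear $(v_1,\dots,v_m)$ is a \emph{$\lambda$-chain} if $(v_i,v_j)\in G_{\lambda,\lambda+1/4}$ for all $i<j$.

\begin{lemma}\label{lem:chains}
For every $\lambda\in[0,3/4]$, every $U\subseteq W$ has a partition into $\lambda$-chains of total cost at most $15\ATSP$.
\end{lemma}
\begin{proof}
Scan each ear $P$ from Lemma~\ref{lem:reference} in order. Start a new piece at $v_j$ whenever some $v_i$ in the current piece has $(v_i,v_j)\notin G_{\lambda,\lambda+1/4}$. The pieces are $\lambda$-chains. The cut before $v_j$ costs at most $\rho(v_j)$, while
\[
d_{f_\lambda}(v_i,v_j)\ge f_{\lambda+1/4}(v_j)-f_\lambda(v_j)=\rho(v_j)/4.
\]
The stretches of $P$ from $v_i$ to $v_j$ are arc-disjoint for different cuts. Thus the cuts cost at most $4d_{f_\lambda}(P)\le4c(P)$ in total, by Claim~\ref{clm:ears}(c).
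\end{proof}

\subsection{The Decomposition}

Put $k=h^{13}$, so that $k\le n^{1/10}$. The following step turns a bound on in-degrees into a bound on out-degrees.

\begin{claim}[Trimming]\label{clm:trim}
Suppose $U\subseteq W$ is known and all in-degrees in $G_{\lambda,\mu}[U]$ are at most a known $\Delta\ge1$. With $\Ot(n^2/k)$ queries and with high probability, we can delete at most $n/k$ vertices so that all remaining out-degrees in this graph are $\Ot(k\Delta)$.
\end{claim}
\begin{proof}
Sample each vertex of $U$ with probability $1/k$ and query the sampled rows. Delete every vertex with more than $\Delta'=C\Delta\log n$ sampled out-neighbors, where $C$ is a large constant. By the Chernoff bound, remaining vertices have out-degree at most $2k\Delta'$, and deleted vertices have out-degree at least $k\Delta'/2$. There are at most $n\Delta$ arcs, so at most $n/k$ vertices are deleted.
\end{proof}

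Call $U\subseteq W$ \emph{$D$-sparse} if $\rho>0$ on $U$ and, for a known $\lambda$, all in-degrees and out-degrees in $G_{\lambda,\lambda+1/4}[U]$ are at most $D$.

\begin{lemma}[Sparse decomposition]\label{lem:decomposition}
There is a bound $D=\Ot(k^2)$ such that, with $\Ot(n^2/k)$ queries and with high probability, we can compute:
\begin{enumerate}
\item two disjoint $D$-sparse sets $U_1,U_2\subseteq W$, and
\item a partition of $W\setminus(U_1\cup U_2)$ into ears of known lengths and total cost at most $33\ATSP$.
\end{enumerate}
\end{lemma}
\begin{proof}
All samples below are drawn after $\pi$ is fixed.

\emph{Low and high vertices.} Let $A$ consist of $k^2$ independent uniform samples from $W$, and query their rows. A vertex is \emph{low} if it has no in-neighbor from $A$ in $G_{0,1/2}$. Any other vertex is \emph{high} if it has no out-neighbor from $A$ in $G_{1/2,1}$. The remaining vertices are \emph{exceptional}.

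If $v$ is exceptional, then there are $a,b\in A$ with
\[
d(a,v)+d(v,b)<f_1(b)-f_0(a)\le d(a,s)+d(s,b)\qquad\text{for all }s\in R.
\]
The second inequality uses $f_1(b)\le\pi_s+d(s,b)$ and $f_0(a)\ge\pi_s-d(a,s)$. By (R2), there are $\Ot(k^4\sqrt n)\le\Ot(n/k)$ exceptional vertices.

\emph{Splitting the low vertices.} With high probability, each low vertex has in-degree $\Ot(n/k^2)$ in $G_{0,1/2}$. Apply Claim~\ref{clm:trim} to the low vertices, and declare the deleted ones exceptional. This leaves a set $L$ such that $G_{0,1/2}[L]$ has out-degrees $\Ot(n/k)$.

Sample each vertex of $L$ with probability $1/k$, and query the sampled rows. Let $L'$ consist of the vertices of $L$ with a sampled in-neighbor in $G_{0,1/4}$. Take $u\in L'$ and such an in-neighbor $a$. By~\eqref{eq:compose}, every out-neighbor of $u$ in $G_{1/4,1/2}[L]$ is an out-neighbor of $a$ in $G_{0,1/2}[L]$. We know the latter list, and it has size $\Ot(n/k)$. Query the distances from $u$ to this list. Doing so for all $u\in L'$ reveals $G_{1/4,1/2}[L']$ and its arc lengths. We can now compute a cheapest partition of $L'$ into $\frac14$-chains. It costs at most $15\ATSP$ by Lemma~\ref{lem:chains}.

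With high probability, each vertex of $L\setminus L'$ has in-degree $O(k\log n)$ in $G_{0,1/4}[L]$. Apply Claim~\ref{clm:trim} to $G_{0,1/4}[L\setminus L']$, and again declare the deleted vertices exceptional. Cover each remaining vertex with $\rho(v)=0$ by a singleton ear, which costs nothing. The others form a $D$-sparse set $U_1$, with $\lambda=0$.

\emph{Splitting the high vertices.} Reverse all arcs and replace $f_\lambda$ by $-f_{1-\lambda}$. This turns $G_{\lambda,\mu}$ into the reverse of $G_{1-\mu,1-\lambda}$. The same procedure therefore splits the high vertices into $O(n/k)$ exceptional vertices, explicit ears of cost at most $15\ATSP$, and a $D$-sparse set $U_2$ with $\lambda=3/4$.

Finally, query all pairs among the $\Ot(n/k)$ exceptional vertices and compute their cheapest partition into ears. It costs at most $3\ATSP$ by Lemma~\ref{lem:reference}.
\end{proof}

\section{Local Covers}\label{sec:local}

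Let $U$ be $D$-sparse, and write $G=G_{\lambda,\lambda+1/4}[U]$. Every vertex has a loop in $G$, since $\rho>0$. We cannot afford to find all the arcs of $G$, so we define its covers implicitly. A cover is \emph{$Q$-local} if, given $v$, we can list the ears of positive weight through $v$, with their weights and lengths, using $Q$ row queries.

We give two constructions. The first loses a logarithmic factor and has $Q=O(D)$. The second loses a constant factor and has $Q$ quasi-polynomial in $D$. A constant loss with $Q=D^{O(1)}$ would give a constant ratio with truly subquadratic queries.

\subsection{A Logarithmic Factor}

We adapt the random partition of Calinescu, Karloff, and Rabani~\cite{CKR04}.

\begin{lemma}\label{lem:log-cover}
We can sample a $(D+2)$-local cover of $U$ with expected cost $O(\log n)\cdot\ATSP$.
\end{lemma}
\begin{proof}
Choose a uniformly random ordering $a_1,a_2,\dots$ of $U$ and an independent uniform $\mu\in(\lambda,\lambda+1/4)$. The \emph{center} of $v$ is the first $a_t$ with $(a_t,v)\in G_{\lambda,\mu}$. It exists because $v$ itself qualifies. The vertices with a common center form a \emph{cluster}. We take a cheapest partition of each cluster into ears.

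A row query at $v$ reveals its center $a$. The cluster consists of out-neighbors of $a$ in $G$. Row queries at $a$ and at its at most $D$ out-neighbors therefore reveal the cluster and all its distances.

To bound the cost, take the partition of $U$ from Lemma~\ref{lem:reference} and cut each arc whose ends have different centers. Every resulting ear lies in one cluster, so it suffices to bound the cost of the cuts. Define
\[
g_t(v)=\min\Bigl\{f_1(v),\ \min_{i\le t}\bigl(f_\lambda(a_i)+d(a_i,v)\bigr)\Bigr\},\qquad\tau_t(v)=\frac{g_t(v)-f_0(v)}{\rho(v)}\quad(v\in U).
\]
Then $g_t$ is a potential between $f_0$ and $f_1$, and $\tau_t(v)\in[0,1]$. The center of $v$ is $a_t$ for the first $t$ with $\tau_t(v)<\mu$.

Suppose $(u,v)$ is cut, and let $a_t$ be the earlier of the two centers. Then $\mu$ lies between $\tau_t(u)$ and $\tau_t(v)$. Moreover, for $w=u$ or $w=v$, the index $t$ is the unique minimizer of $f_\lambda(a_i)+d(a_i,w)$ over $i\le t$. Condition on the set $\{a_1,\dots,a_t\}$, which determines $g_t$. These two events are then independent, with probabilities at most $4|\tau_t(u)-\tau_t(v)|$ and $2/t$.

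The cut costs at most $\rho(u)$. Since $\tau_t\rho=g_t-f_0$ and $\rho=f_1-f_0$,
\begin{align*}
\rho(u)|\tau_t(u)-\tau_t(v)|
&\le|\tau_t(u)\rho(u)-\tau_t(v)\rho(v)|+|\rho(u)-\rho(v)|\\
&=|d_{g_t}(u,v)-d_{f_0}(u,v)|+|d_{f_1}(u,v)-d_{f_0}(u,v)|\\
&\le d_{g_t}(u,v)+d_{f_1}(u,v)+2d_{f_0}(u,v).
\end{align*}
By Claim~\ref{clm:ears}(c), the last expression sums to at most $12\ATSP$ over all arcs of the partition. The expected cost of the cuts is therefore at most $\sum_{t\le n}(8/t)\cdot12\ATSP$.
\end{proof}

\subsection{A Constant Factor}

\begin{lemma}\label{lem:const-cover}
There is a $2^{O(\log^3D)}$-local cover of $U$ with cost at most $120\ATSP$.
\end{lemma}

We use multiplicative updates, in the spirit of parallel and distributed algorithms for covering programs~\cite{LN93,KMW16}. A vertex can lie on exponentially many ears, so we group the ears and optimize over each group exactly.

Regard each $a\in U$ as an \emph{agent}. Let $C_a$ be its set of out-neighbors in $G$, which includes $a$. Agent $a$ may use any ear inside $C_a$. The agents of a vertex $v$ are those with $v\in C_a$, and there are between $1$ and $D$ of them.

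For the analysis, put $Z=15\ATSP$ and fix a partition $\mathcal P$ of $U$ into $\lambda$-chains of cost at most $Z$. Let $a(v)$ be the first vertex of the chain containing $v$. That chain lies inside $C_{a(v)}$.

\begin{claim}\label{clm:phase}
Given a bid $y_v>0$ for each $v\in U$, $O(\log D)$ rounds of communication between vertices and their agents produce ear weights $x$ with loads $\ell_v\le1$ such that
\begin{equation}\label{eq:phase}
c(x)+\sum_{v\in U}y_v(1-\ell_v)\le Z+y(U)/6.
\end{equation}
Moreover, $\ell_v=1$ whenever $y_v>\rho(v)$.
\end{claim}
\begin{proof}
In each round, every vertex $v$ chooses a probability vector $(q_{a,v})_a$ on its agents. Agent $a$ weights the ears inside $C_a$ so as to maximize its profit $\sum_Px_P(y(P)-c(P))$, subject to a load of at most $q_{a,v}$ at each $v$. By LP duality, this profit equals $\sum_vq_{a,v}g_{a,v}$ for some $g_{a,v}\ge0$ with
\begin{equation}\label{eq:agent-dual}
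\sum_{v\in P}g_{a,v}\ge y(P)-c(P)\qquad\text{for every ear }P\subseteq C_a.
\end{equation}
We may replace $g_{a,v}$ by $\min\{g_{a,v},y_v\}$. To check~\eqref{eq:agent-dual} after this change, apply the original inequality to the subsequence of $P$ on which $g_{a,v}<y_v$, and use Claim~\ref{clm:ears}(a). If that subsequence is empty, use $c(P)\ge0$.

Each vertex $v$ chooses its vectors by Hedge, with gains $g_{a,v}/y_v\in[0,1]$. After $O(\log D)$ rounds, its average regret is at most $1/6$. In every round, summing~\eqref{eq:agent-dual} over $\mathcal P$ gives $\sum_vg_{a(v),v}\ge y(U)-Z$. Hence the total profit, averaged over the rounds, is at least $y(U)-Z-y(U)/6$.

Let $x$ be the sum of the agents' solutions, averaged over the rounds. Its loads are at most one, and its profit is $\sum_vy_v\ell_v-c(x)$. This proves~\eqref{eq:phase}. If $y_v>\rho(v)$, then the singleton ear $(v)$ has positive profit, so each agent uses all of its share of $v$.
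\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:const-cover}]
Start with $y_v=\rho(v)/D$, and run $J=2\lceil\log_2(2D)\rceil$ phases. Each phase applies Claim~\ref{clm:phase} and then updates
\[
y_v\gets y_v\Bigl(\frac12+\frac32(1-\ell_v)\Bigr).
\]
The cover is $4/J$ times the sum of the $J$ solutions.

We first bound its cost. Each chain of $\mathcal P$ has at most $D$ vertices, so initially $y(U)\le Z$ by Claim~\ref{clm:ears}(a). By~\eqref{eq:phase}, a phase replaces $y(U)$ by at most $\frac34y(U)+\frac32Z$. Thus $y(U)\le6Z$ throughout, and each phase has $c(x)\le2Z$. The cover costs at most $8Z$.

Next we bound the loads. A bid at most doubles in a phase, and it halves if it exceeds $\rho(v)$. Hence $y_v\le2\rho(v)$ throughout. By convexity of the exponential, the update factor is at least $2^{1-2\ell_v}$. If $s_v$ is the sum of the loads of $v$ over all phases, then $2^{J-2s_v}\le2D$. Therefore $J/4\le s_v\le J$, as required.

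Finally, there are $O(\log^2D)$ rounds of communication along the arcs of $G$. The ears through $v$ are thus determined by a ball of radius $O(\log^2D)$ in an undirected graph of degree at most $2D$. As in~\cite{PR07}, we explore this ball and simulate the process, using one row query per vertex.
\end{proof}

\section{Subquadratic Implementation}\label{sec:implementation}

For given prices, Lemma~\ref{lem:decomposition} and either lemma of Section~\ref{sec:local} yield a cheap $Q$-local cover of $W$. To use Lemma~\ref{lem:duality}, we need one cover that is cheap under all prices. We obtain it by averaging the covers for a sequence of prices.

\subsection{Estimating a Cover under All Prices}

Define $w(\pi)\in\mathbb R^{2|W|}$ as follows. For a vertex $v$ in region $Y$, it has the two coordinates
\[
w_v^+(\pi)=f_1(v)-\pi_{s_Y}\qquad\text{and}\qquad w_v^-(\pi)=\pi_{s_Y}-f_0(v).
\]
Both are continuous and concave in $\pi$. They lie in $[-\Lambda,\Lambda]$, because
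\[
\pi_{s_Y}-d(v,s_Y)\le f_0(v)\le f_1(v)\le\pi_{s_Y}+d(s_Y,v).
\]
An ear $P$ from $u$ to $v$ stays in one region, so
\begin{equation}\label{eq:linear}
c_\pi(P)=w_u^+(\pi)+d(P)+w_v^-(\pi)\le(|P|+1)\Lambda.
\end{equation}
Call an affine function on $\mathbb R^{2|W|}$ \emph{admissible} if its linear coefficients lie in $[0,4]$. By~\eqref{eq:linear}, the cost of any fixed cover is an admissible function of $w(\pi)$.

\begin{lemma}\label{lem:surrogate}
Given a $Q$-local cover $x$ of $W$, we can use $\Ot(\Lambda^2\sqrt n\,Q)$ row queries to compute an admissible function $\psi$ such that, with high probability,
\[
|\psi(w(\pi))-c_\pi(x)|\le2n\qquad\text{for all }\pi\in\Pi.
\]
\end{lemma}
\begin{proof}
Write $c_\pi(x)=\sum_{v\in W}\phi_v(\pi)$, where $\phi_v(\pi)=\sum_{P\ni v}x_Pc_\pi(P)/|P|$. The whole function $\phi_v$ is determined by $Q$ row queries. Its values lie in $[0,8\Lambda]$ by~\eqref{eq:linear}, and it is $8$-Lipschitz in the maximum norm.

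By~\eqref{eq:scale}, $\Pi\subseteq[-hn,hn]^R$. It therefore has a $\frac1{32}$-net of size $\exp(O(\sqrt n\log n))$. Sample $O(\Lambda^2\sqrt n\log n)$ uniform vertices of $W$. By Hoeffding's inequality and a union bound, the sample mean of $\phi_v(\pi)$ is within $1/2$ of its true mean at all net points. It is then within $1$ at all points of $\Pi$. Multiplying by $|W|$ gives a known function $\widehat c$ with $|\widehat c(\pi)-c_\pi(x)|\le n$ on $\Pi$.

Choose any admissible $\psi$ with $|\psi(w(\pi))-\widehat c(\pi)|\le n$ on $\Pi$. One exists, since the true cost function qualifies. Finding one requires no queries.
\end{proof}

The last step replaces the sample, whose few coefficients are large, by a function with bounded coefficients. This keeps the number of gradient steps small.

\subsection{Final Estimate}

Since the coordinates of $w$ are continuous and concave, the set
\[
\mathcal K=\{z\in[-\Lambda,\Lambda]^{2|W|}:\ z\le w(\pi)\text{ for some }\pi\in\Pi\}
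\]
is compact and convex. Its diameter is $O(\Lambda\sqrt n)$, and admissible functions have gradients of norm $O(\sqrt n)$. By Lemma~\ref{lem:ogd}, gradient ascent on $\mathcal K$ has average regret at most $n$ after some $T=O(\Lambda^2)$ rounds.

\begin{algorithm}[ht]
\caption{Overview of the estimator}
Compute $\td$, the heavy set $W$, the terminals $R$, and the regions\;
Use Lemma~\ref{lem:light} to obtain an estimate $\hL_0$ of $\ATSP((V\setminus W)\cup\{o\})$\;
\For{$t=1,\dots,T$}{
Let $z_t\in\mathcal K$ be the point chosen by gradient ascent, and pick $\pi_t\in\Pi$ with $w(\pi_t)\ge z_t$\;
Define a local cover $x_t$ of $W$ for the prices $\pi_t$, using Sections~\ref{sec:sparse} and~\ref{sec:local}\;
Compute $\psi_t$ from $x_t$ by Lemma~\ref{lem:surrogate}, and pass its gradient to the learner\;
}
Set $\hL=2n+\max_{\pi\in\Pi}\frac1T\sum_t\psi_t(w(\pi))$\;
\Return{$\widehat{\ATSP}=\hL_0+\gamma\bigl(\ATSP(R)+\hL\bigr)$}
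\end{algorithm}

\begin{lemma}\label{lem:estimate}
If the sampling steps succeed, then
\[
\ATSP\le\widehat{\ATSP}\le O(\ATSP)+\frac\gamma T\sum_{t=1}^Tc_{\pi_t}(x_t).
\]
\end{lemma}
\begin{proof}
The average $\bar x$ of the covers $x_t$ is a cover, and $\hL\ge\max_\pi c_\pi(\bar x)$ by Lemma~\ref{lem:surrogate}. Lemma~\ref{lem:duality} and~\eqref{eq:gap} give $\gamma(\ATSP(R)+\hL)\ge\ATSP(W\cup R)$. The sets $W\cup R$ and $(V\setminus W)\cup\{o\}$ share $o$, so the lower bound follows from subadditivity.

For the upper bound, note that $w(\pi)\in\mathcal K$ for every $\pi$, and that each $\psi_t$ is monotone. The regret bound gives
\[
\hL\le3n+\frac1T\sum_t\psi_t(z_t)\le3n+\frac1T\sum_t\psi_t(w(\pi_t))\le5n+\frac1T\sum_tc_{\pi_t}(x_t).
\]
Each of $n$, $\hL_0$, and $\ATSP(R)$ is $O(\ATSP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
The steps before the loop take $\Ot(n^2/h)$ queries. There are $T=O(h^{12})$ rounds. Each uses $\Ot(n^2/h^{13})$ queries for the decomposition and $\Ot(h^{12}\sqrt n\,Q)$ row queries for sampling. The total is
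\begin{equation}\label{eq:total}
\Ot\bigl(n^2/h+h^{24}n^{3/2}Q\bigr).
\end{equation}
All sampling steps succeed with high probability. Recall that $D=\Ot(h^{26})$.

For part~1, use Lemma~\ref{lem:const-cover} and take $h=\lfloor2^{c(\log n)^{1/3}}\rfloor$. For a small enough constant $c>0$, we have $Q=2^{O(\log^3D)}\le n^{1/10}$. Then~\eqref{eq:total} is $n^2/2^{\Omega((\log n)^{1/3})}$. Every round has $c_{\pi_t}(x_t)=O(\ATSP)$, so Lemma~\ref{lem:estimate} gives a constant ratio.

For part~2, use Lemma~\ref{lem:log-cover} and take $h=\lfloor n^{1/130}\rfloor$. Then $Q=\Ot(h^{26})$, and~\eqref{eq:total} is $\Ot(n^{2-1/130})$. Conditioned on the earlier rounds and on a successful decomposition, $c_{\pi_t}(x_t)$ has expectation $O(\log n)\cdot\ATSP$. By Markov's inequality, its average over the rounds is $O(\log n)\cdot\ATSP$ with probability at least $0.9$.
\end{proof}

\section{Matching the Integrality Gap}\label{sec:gap}

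This section proves part~3 of Theorem~\ref{thm:main}, using Section~\ref{sec:light} with $h$ a large constant. We reduce the problem to the following lemma, which we prove afterwards.

\begin{lemma}\label{lem:bounded}
Let $\Delta,\eta>0$ be constants, and let $U\subseteq V$ be a known set in which all distances are at most $\Delta$. With $n^{2-\Omega_{\Delta,\eta}(1)}$ queries, we can compute a number that lies between $K(U)$ and $\ATSP(U)+8\eta n$ with high probability.
\end{lemma}

\subsection{Separating the Dense Balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
While some heavy vertex has round-trip distance more than $2B$ from all centers chosen so far, make it a center and query its row. The balls of the centers are disjoint, so there are at most $2h$ centers by Lemma~\ref{lem:heavy}.

Choose $b=2Be^{\theta}$, where $\theta$ is uniform in $[0,h^2]$. Assign each vertex to the first center within round-trip distance $b$, if there is one. Let $s_1,s_2,\dots$ be the centers that receive a vertex. For $i\ge1$, let $U_i$ consist of $s_i$ and the vertices assigned to it. Let $U_0$ consist of these centers and the unassigned vertices. Every $U_i$ meets $U_0$, so
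\begin{equation}\label{eq:split-lower}
\ATSP\le\sum_{i\ge0}\ATSP(U_i).
\end{equation}

We show that this is nearly an equality. Fix an optimal tour, and let $N$ count its arcs whose ends are assigned differently. For such an arc $(u,v)$, the radius $b$ lies between $r(u,s)$ and $r(v,s)$ for one of the original centers $s$. The density of $b$ is $1/(h^2b)$. Hence the contribution of this arc and this center to $\E[bN]$ is at most $|r(u,s)-r(v,s)|/h^2$. The quantity $r(u,s)-r(v,s)$ is the difference of the two brackets in~\eqref{eq:sigma}, so its absolute values sum to at most $2\ATSP$ along the tour. It follows that $\E[bN]\le4\ATSP/h$.

The tour has at most $N+1$ maximal runs of vertices assigned to a common center. Consider a run from $u$ to $v$ assigned to $s_i$. Replace it in the tour by $u,s_i,v$, and close the removed run into a walk through $s_i$. This adds length $r(u,s_i)+r(v,s_i)\le2b$. The modified tour visits $U_0$, and the walks through $s_i$ visit $U_i$. Thus, with probability at least $0.9$,
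\begin{equation}\label{eq:split-upper}
\sum_{i\ge0}\ATSP(U_i)\le\ATSP+2b(N+1)\le(1+80/h)\ATSP+O_h(1).
\end{equation}

All unassigned vertices are light, so Lemma~\ref{lem:light} gives an estimate $\hL_0$ for $U_0$. For $i\ge1$, apply Lemma~\ref{lem:bounded} to $U_i$ with $\Delta=4Be^{h^2}$ and $\eta=1/h^2$, obtaining $\hL_i$. Return $\hL_0+\gamma\sum_{i\ge1}\hL_i$. By~\eqref{eq:gap} and~\eqref{eq:split-lower}, this is at least $\ATSP$. By~\eqref{eq:scale} and~\eqref{eq:split-upper}, it is at most $\gamma(1+O(1/h))\ATSP$ for large $n$.

The number of queries is $O(n^2\log h/h)+n^{2-\Omega_h(1)}$. Letting $h$ tend to infinity sufficiently slowly with $n$ proves part~3.
\end{proof}

For the metric of a partial order, one can take $\gamma=1$. Indeed, a cycle through $j$ elements of an antichain has length at least $j$. Decomposing a feasible circulation into cycles shows that $K(U)$ is at least the width of $U$ whenever $|U|\ge2$. This proves the statement about width in the introduction.

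\subsection{An Auction for Bounded Diameter}

By increasing $\Delta$, we may assume that $p=2\Delta/\eta$ is an integer. In this subsection, a \emph{path} is a nonempty sequence of at most $p$ distinct vertices of $U$. Its \emph{charge} is $2\Delta$ plus its length, where each arc length is first rounded up to a multiple of $\eta$. The charge pays for closing the path into a walk through a fixed vertex of $U$.

Each vertex has a bid $y_v\in\{0,\eta,\dots,2\Delta\}$, initially zero. A path is \emph{affordable} if all its bids are positive and their sum is at least its charge. \emph{Buying} it lowers each of these bids by $\eta$. Put $\beta=\eta/(2\Delta p)$. The auction has $J$ phases, where $J$ is a large constant. Each phase has three steps.
\begin{enumerate}
\item Raise every bid by $\eta$.
\item Buy the singleton path of every vertex whose bid is $2\Delta$.
\item Repeatedly buy families of disjoint affordable paths, until there are no longer $\beta n$ disjoint affordable paths.
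\end{enumerate}

\begin{claim}\label{clm:auction}
The total charge $S$ of the purchased paths satisfies
\[
K(U)\le\frac S{J-p}\le\ATSP(U)+6\eta n.
\]
\end{claim}
\begin{proof}
Every vertex lies on at least $J-p$ purchased paths. Close each path through the same fixed vertex, and give it weight $1/(J-p)$. This is a feasible circulation, which proves the lower bound.

For the upper bound, consider the end of a phase. Cut an optimal tour of $U$ into at most $n/p+1$ paths, and shortcut the vertices with bid zero. The resulting paths have total charge at most $\ATSP(U)+2\eta n+2\Delta\le\ATSP(U)+3\eta n$. Fewer than $\beta n$ of them are affordable, and those have total bid at most $\beta n\cdot2\Delta p=\eta n$. Hence $y(U)\le\ATSP(U)+4\eta n$. Immediately after any raise, therefore, $y(U)\le\ATSP(U)+5\eta n$.

A purchased path is charged at most the sum of its bids. A bid cannot fall from a given positive value more often than it has risen to that value. Thus $S$ is at most the sum of the values of $y(U)$ just after the raises, which is at most $J(\ATSP(U)+5\eta n)$. Since $\ATSP(U)\le\Delta n$, a large enough constant $J$ gives the claim.
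\end{proof}

\subsection{Implicit Access to the Auction}

We never store all the bids. We recompute them when needed, using the following result of Bhattacharya, Kiss, and Saranurak.

\begin{lemma}[{\cite[Theorem~4.1 of the arXiv version]{BKS23}}]\label{lem:bks}
Fix constants $\xi,\delta>0$. Let $G$ be an $n$-vertex graph given by adjacency-matrix queries, and let $A$ be a vertex set whose membership can be tested in time $t$. In time $\Ot((t+n)(n^{1-\xi}+n^{4\xi}))$, one can either report failure or construct an oracle for a matching in $G[A]$ of size at least $\delta^5n/10^8$. The oracle returns the partner of a given vertex, if any, in time $\Ot((t+n)n^{4\xi})$. If $G[A]$ has a matching of size $\delta n$, failure is not reported. These guarantees hold with high probability.
\end{lemma}

An \emph{oracle} for a family of disjoint paths returns the path through a given vertex, if there is one. We build such oracles by color coding~\cite{AYZ95} and a layered search similar to those in~\cite{McG05,BKS23}.

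\begin{claim}\label{clm:search}
There is a constant $\beta'>0$ with the following property. At any point of step~3, given access to the bids, $O(1)$ applications of Lemma~\ref{lem:bks} either give an oracle for at least $\beta'n$ disjoint affordable paths, or correctly report that there are no $\beta n$ such paths. This holds with high probability.
\end{claim}
\begin{proof}
The \emph{type} of a path is its sequence of bids and rounded arc lengths. There are $O(1)$ types, and the type determines affordability. Color the vertices independently and uniformly from $\{1,\dots,p\}$. Suppose there are $\beta n$ disjoint affordable paths. With high probability, $\Omega(n)$ of them share a type and are colored $1,2,\dots$ in order.

We try each affordable type. No singleton is affordable after step~2, so we consider only types with $j\ge2$ vertices. Let $A_i$ consist of the vertices of $U$ with color $i$ and the prescribed $i$-th bid. Let $G_i$ join a vertex $u$ of color $i$ to a vertex $v$ of color $i+1$ when $(u,v)$ has the prescribed rounded length. One distance query tests adjacency in $G_i$.

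We show by induction on $j$ that, for every constant $\kappa>0$, we can either find $\Omega_{j,\kappa}(n)$ disjoint paths through $A_1,\dots,A_j$, or correctly report that there are no $\kappa n$ such paths. For $j=2$, this is Lemma~\ref{lem:bks}. For $j>2$, repeat the following steps.

Run the procedure on $A_1,\dots,A_{j-1}$ with parameter $\kappa/2$. If it fails, report failure. Otherwise it gives at least $\kappa'n$ paths, for a constant $\kappa'>0$. Let $F\subseteq A_{j-1}$ be their set of last vertices. Apply Lemma~\ref{lem:bks} to $G_{j-1}[F\cup A_j]$ with $\delta=\kappa\kappa'/2$. If it finds a matching, extend the matched paths and stop. Otherwise, delete $F$ from $A_{j-1}$ and repeat.

There are at most $1/\kappa'$ deletions. If there were initially $\kappa n$ disjoint paths, each deletion destroys fewer than $\delta n$ of them, since their last arcs form a matching. At least $\kappa n/2$ therefore survive throughout, and failure is never reported.
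\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Implement step~3 using Claim~\ref{clm:search}. Each successful search lowers $y(U)$ by at least $\eta\beta'n$, so there are at most $J/\beta'$ successful searches. The whole auction thus applies Lemma~\ref{lem:bks} at most $m$ times, for a constant $m$ known in advance. Any bid, and membership in any set used above, can be computed with $O(1)$ calls to earlier matching oracles.

Use $\xi_i=6^{i-m}/100$ in the $i$-th application. By induction, its oracle answers using $\Ot(n^{1+4(\xi_1+\dots+\xi_i)})$ queries. Since $\xi_1+\dots+\xi_{i-1}\le\xi_i/5$, constructing it takes
\[
\Ot\bigl(n^{2-\xi_i/5}+n^{1+5\xi_i}\bigr)=n^{2-\Omega_{\Delta,\eta}(1)}
\]
queries.

Finally, share the charge of each purchased path equally among its vertices. The total share of a vertex is $O(1)$ and can be found with $O(1)$ oracle calls. Sampling $O(\log n)$ vertices estimates $S/(J-p)$ within $\eta n$ with high probability. Add $\eta n$ to this estimate and apply Claim~\ref{clm:auction}.
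\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was written by an AI system. It has not been checked by a human referee.

\end{document}
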